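\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Multi-Josephson Effect in a Driven-Dissipative Supersolid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A barrier in a ring-cavity supersolid has been reported to carry two types of DC
Josephson current, one for the barrier at a density valley and one for the barrier at
a density peak. Parity has been argued to forbid any others. We solve the mean-field
problem analytically for a long ring and show that the number of types is unbounded.
For a weak Gaussian barrier there are indeed two, but the peak type is unstable. For a
thin Gaussian barrier a third, parity-broken type appears. It carries a finite range of
currents at a locked phase difference, while the crystal shifts from one symmetric
position to the other. We then construct mirror-symmetric barriers with a single hump
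that support arbitrarily many Josephson states with different critical currents, and
we give these currents in closed form. The existence and instability results include
the cavity loss and the dispersive coupling between the cavity modes. When this
coupling vanishes, we also prove that arbitrarily many of the states are nonlinearly
stable, at any loss rate.
\end{abstract}
\noindent{\it Keywords}: Josephson Effect, Supersolid, Bose-Einstein Condensate,
Optical Ring Cavity

\section{Introduction}

A weak link between two superfluids carries a dissipationless current that is set by
the phase difference across it \cite{josephson,golubov}. This Josephson effect has been
observed in ultracold gases \cite{levy,kwon}. For a uniform one-dimensional
Bose-Einstein condensate (BEC) it is well understood analytically, and the
current--phase relation becomes sinusoidal in the tunnelling regime
\cite{hakim,piazza}.

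A supersolid \cite{boninsegni} gives the junction one more degree of freedom, the
position of the crystal relative to the barrier. Josephson physics has been studied in
soft-core \cite{kunimi} and dipolar \cite{tengstrand,biagioni} supersolids. Kunimi
\emph{et al.} \cite{kunimi} pointed out that the number and stability of the steady
branches were unknown. For the driven-dissipative supersolid formed by a BEC in a ring
cavity \cite{mivehvar,schuster}, Qin \emph{et al.} \cite{qin} found two branches
numerically, with the barrier at a density valley (type I) or at a density peak
(type II). They called this the bi-Josephson effect, argued from parity that no other
position is allowed, and suggested storing information in the two currents. They did
not examine dynamical stability.

In this work, we determine the branches of that model, their Josephson relationships
and their instabilities in the limit of a long ring. Parity only requires asymmetric
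states to come in mirror pairs, and such pairs do occur. Theorem~\ref{th:gauss} finds
them for a Gaussian barrier, and shows that types I and II exchange stability at a
phase that depends on the barrier alone. Theorem~\ref{th:multi} shows that a single
symmetric barrier can support arbitrarily many stable Josephson relationships. We call
this the multi-Josephson effect.

Two related phenomena are known in superconductors. The Josephson phase can switch the
conformation of a molecular junction \cite{zazunov}, and a fixed double barrier admits
asymmetric states with a current-independent phase \cite{zapata}. Here the coordinate
that responds is the position of a self-organized crystal. Our tools are standard:
zero-energy scattering, Lyapunov--Schmidt reduction \cite{golubitsky}, and
linearization of the coupled atom--cavity equations \cite{nagy,mivehvar}.
Section~\ref{sec:model} sets up the model, Sec.~\ref{sec:results} derives the results,
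and Sec.~\ref{sec:summary} summarizes them. One asymptotic estimate is proved in the
appendix.

\section{Model}\label{sec:model}

We use the mean-field equations of Ref.~\cite{qin}, with $\hbar=m=k_c=1$. Write the
cavity field as $\alpha_+e^{ix}+\alpha_-e^{-ix}=z\cdot u$, where $u=(\cos x,\sin x)$
and $z=(z_c,z_s)\in\mathbb C^2$. The equations become
\begin{eqnarray}
i\dot z=-(\Delta_c+i\kappa)z+2\int|\psi|^2\,(Uz\cdot u+\eta)\,u\,dx,\label{eq:z}\\
i\dot\psi=\left[-\frac12\partial_x^2+V+P_z+g|\psi|^2\right]\psi,\label{eq:psi}\\
P_z(x)=U|z\cdot u|^2+2\eta\,\mathrm{Re}(z\cdot u),\nonumber
\end{eqnarray}
with $\int|\psi|^2dx=1$. Here $\eta>0$ is the pump strength, $\kappa>0$ the loss rate,
$U$ the dispersive coupling and $g\ge0$ the contact interaction. The effective
detuning $\delta=U-\Delta_c$ is positive. The barrier $V\ge0$ is even, bounded,
nonzero, and decays at least exponentially.

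The length $L$ is a multiple of $2\pi$, and $\psi(x+L)=e^{i\Phi}\psi(x)$. A solution
with periodic amplitude and current $J$, as in Ref.~\cite{qin}, has
$\Phi=J\int|\psi|^{-2}dx$. We take $L$ large at an arbitrary fixed value of $G=gL$. The
healing length is then a fixed fraction of the ring and is much longer than $1/k_c$.
For comparison, Ref.~\cite{qin} has $L=G=40\pi$ and a healing length
$\sqrt{L/g}\approx11$.

We consider steady states in which $\psi$ minimizes the Gross-Pitaevskii energy
$\mathcal E[\psi]$ in the potential $V+P_z$ at the given $\Phi$. Denote the minimum by
$E(P_z,\Phi)$. By the Hellmann--Feynman theorem, $J=\partial_\Phi E$, and the cavity
field is stationary when
\begin{equation}
\mathcal F(z)\equiv\nabla_z\left[E(P_z,\Phi)-\frac{\Delta_c}{2}|z|^2\right]
-i\kappa z=0,\label{eq:steady}
\end{equation}
where $\nabla_z=\partial_{\mathrm{Re}z}+i\partial_{\mathrm{Im}z}$. We regard
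$\mathcal F$ as a map of $\mathbb R^4$ and write $\mathcal A$ for its Jacobian.

For any two normalized functions, with
$H=-\frac12\partial_x^2+V+P+g|\psi_0|^2$ and $\mu=\langle\psi_0,H\psi_0\rangle$,
\begin{equation}
\mathcal E[\psi]-\mathcal E[\psi_0]=\langle\psi,(H-\mu)\psi\rangle
+\frac g2\int\left(|\psi|^2-|\psi_0|^2\right)^2dx.\label{eq:convex}
\end{equation}
Hence a $\psi_0$ that is the nondegenerate lowest eigenfunction of its own $H$ is the
unique minimizer, up to a phase.

\section{Results}\label{sec:results}

\subsection{The supersolid without a barrier}

For a $2\pi$-periodic lattice $P$, let $\varphi>0$ be the periodic ground state of
$-\frac12\partial_x^2+P$ and $e_0$ its energy. Set $\rho=\varphi^2$ with
$\langle\rho\rangle=1$, where $\langle\cdot\rangle$ is the average over a period. A
small potential $k(x)$ changes the density by $-\chi k$, which defines the linear
response $\chi$. Translation invariance gives $\chi P'=-\rho'$.

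As $L\to\infty$, $E\to e_0$. The supersolid with a density peak at the origin has
$z_*=(z_0,0)$ and $P=-v_1\cos x-v_2\cos2x+\mathrm{const}$, where
\begin{equation}
z_0=-\frac{2\eta N_1}{D-i\kappa},\quad
v_1=\frac{4\eta^2N_1D}{D^2+\kappa^2},\quad
v_2=-\frac{UN_1v_1}{2D},\label{eq:bulk}
\end{equation}
$N_j=\langle\rho\cos jx\rangle$ and $D=\delta+UN_2$. Its translates $P(x-\theta)$ form
a circle of solutions $z_0(\cos\theta,\sin\theta)$. A barrier at $x=0$ is of type I for
$\theta=\pi$ and of type II for $\theta=0$.

At $z_*$ the Jacobian splits into $2\times2$ blocks $\mathcal A_c$ and $\mathcal A_s$,
which act on $z_c$ and $z_s$. Put $z_s=(\zeta_1+i\zeta_2)z_0/|z_0|$. To first order the
lattice changes by $\zeta_1h_1+\zeta_2h_2$, with
\[
h_1=-P'/|z_0|,\qquad h_2=2\eta\kappa\sin x/\sqrt{D^2+\kappa^2}.
\]
The block $\mathcal A_s$ is the sum of the symmetric matrix
$(\delta-UN_2)\mathbf 1-\langle h_i\chi h_j\rangle$ and multiplication by $-i\kappa$.
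It annihilates the translation mode $(1,0)$, so
\begin{equation}
\mathcal A_s=\left(\begin{array}{cc}0&2\kappa\\0&K\end{array}\right),\qquad
K=\delta-UN_2-\langle h_2\chi h_2\rangle.\label{eq:As}
\end{equation}
The left null vector $(K,-2\kappa)$ defines an odd deformation of the lattice,
\begin{equation}
h=-|z_0|(Kh_1-2\kappa h_2)=KP'+\frac{2\kappa^2v_1}{D}\sin x.\label{eq:h}
\end{equation}

We call the supersolid \emph{regular} if $\det\mathcal A_c>0$ and both $P'$ and $h$ are
positive on $(0,\pi)$. This holds in the following two cases.

\emph{(i) $U=0$, at every pump strength above threshold outside a discrete set.} Here
$\langle\sin x\,\chi\sin x\rangle=N_1/v_1$. Thus $K=\delta-\kappa^2/\delta$ and
$h=(\delta+\kappa^2/\delta)P'$. Equation~(\ref{eq:bulk}) reads
$\eta^2/\eta_c^2=2v_1/N_1(v_1)$, where $\eta_c^2=(\delta^2+\kappa^2)/8\delta$ is the
threshold \cite{mivehvar}. The determinant
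$\det\mathcal A_c=4\delta\eta^2(N_1/v_1-dN_1/dv_1)$ has the sign of $d\eta/dv_1$. The
function $\eta(v_1)$ is analytic, starts at $\eta_c$ and tends to infinity. Its
critical values are therefore discrete, and it first reaches any other value
$\eta>\eta_c$ with positive slope.

\emph{(ii) Any $U$, just above a continuous transition.} Perturbation theory gives
$e_0=\langle P\rangle-v_1^2-\frac14v_2^2-\frac32v_1^2v_2+\frac74v_1^4+\cdots$, and
$N_j=-\partial e_0/\partial v_j$. With $r=-U/\delta$, Eq.~(\ref{eq:bulk}) yields
$v_2=rv_1^2+O(v_1^4)$ and
\begin{equation}
\frac{\eta^2}{\eta_c^2}=1+\frac B2v_1^2+O(v_1^4),\quad
B=7-3r-r(3+r)\frac{\delta^2-\kappa^2}{\delta^2+\kappa^2}.\label{eq:B}
\end{equation}
Suppose $B>0$. As at any pitchfork, the determinant on the new branch is, to leading
order, $-2$ times that of the empty cavity. This gives
$16\delta(\eta^2-\eta_c^2)>0$. Moreover $P'/v_1\to\sin x$ and
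$h/v_1\to(\delta+\kappa^2/\delta)\sin x$, so the supersolid is regular. The parameters
$U=-0.5$, $\Delta_c=-1$, $\kappa=10$ of Ref.~\cite{qin} give $\eta_c\approx5.0$ and
$B\approx8.0$.

From now on we fix a regular supersolid and set $w=\chi h$. Then
\begin{equation}
\rho'<0,\quad w>0\ \mbox{ on }(0,\pi),\qquad w'(0)>0>w'(\pi).\label{eq:signs}
\end{equation}
Indeed, for odd $k$ we have $\chi k=2\varphi\varphi_1$, where
$(-\frac12\partial_x^2+P-e_0)\varphi_1=k\varphi$ and $\varphi_1(0)=\varphi_1(\pi)=0$.
This Dirichlet operator is positive definite. The maximum principle, applied with
$k=P'$ and $k=h$, gives (\ref{eq:signs}).

\subsection{Josephson relationship and pinning of the crystal}

Consider a lattice in an arbitrary position relative to the barrier. Let
$f_s=1/\langle\rho^{-1}\rangle$ be Leggett's superfluid fraction \cite{leggett}, and
define $y(x)=f_s\int_0^x\rho^{-1}dx'$, so that $y(x+2\pi)=y(x)+2\pi$. At the band edge,
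$\psi=\varphi f$ solves the linear Schr\"odinger equation with the barrier if
\begin{equation}
(\rho f')'=2V\rho f.\label{eq:zero}
\end{equation}
Far from the barrier its solutions are linear in $y$. Define $f_\pm$ by
\begin{equation}
f_\pm\sim\pm y-a_\pm\ \ (y\to\pm\infty),\qquad f_\pm\to d\ \ (y\to\mp\infty).
\label{eq:lengths}
\end{equation}
They exist because $V\ge0$ is nonzero, and their Wronskian shows that the length $d>0$
is the same for both. Put $a=(a_++a_-)/2$.

Let $\gamma_0>0$ minimize
$\frac12\int_0^1(f_s\gamma'^2+G\langle\rho^2\rangle\gamma^4)ds$ subject to
$\gamma(0)=\gamma(1)=0$ and $\int_0^1\gamma^2ds=1$. Call the minimum $\mathcal E_0$ and
set $\Pi=f_s\gamma_0'(0)^2$. For example, $\Pi=2\pi^2f_s$ at $G=0$. None of $e_0$,
$f_s$, $\mathcal E_0$ and $\Pi$ changes when the lattice is translated or reflected.

\begin{proposition}\label{pr:energy}
For large $L$ the minimizer $\psi$ is the nondegenerate lowest eigenfunction of its
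mean-field Hamiltonian, and
\begin{equation}
E=e_0+\frac{\mathcal E_0}{L^2}+\frac{W}{L^3}+O(L^{-7/2}),\qquad
W=\Pi\,(a-d\cos\Phi).\label{eq:E}
\end{equation}
The estimate is uniform in $\Phi$ and for bounded $z$, and it may be differentiated any
number of times in both.
\end{proposition}

The proof is given in the appendix. Differentiating in $\Phi$ gives the Josephson
relationship for any barrier,
\begin{equation}
J=\frac{\Pi d}{L^3}\sin\Phi+O(L^{-7/2}).\label{eq:J}
\end{equation}
In the bulk of the ring the phase gradient $J/|\psi|^2$ is $O(L^{-2})$. The phase jump
$\Delta S$ of Ref.~\cite{qin} therefore equals $\Phi+O(1/L)$.

It remains to find where the crystal sits. This is decided by the pinning function
\begin{equation}
F(\theta,\Phi)=-\frac{d}{d\tau}W\big[(P+\tau h)(x-\theta)\big]\Big|_{\tau=0}.
\label{eq:F}
\end{equation}
For $U=0$ it equals $(\delta+\kappa^2/\delta)\,\partial_\theta W$. For $U\ne0$ the
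loss makes the force nonconservative, and $h$ differs from a pure translation.

\begin{proposition}\label{pr:reduce}
For large $L$, the steady states in a fixed small neighbourhood of the supersolid
circle correspond one-to-one to the zeros of a function $F_L(\theta,\Phi)$. This
function is odd and $2\pi$-periodic in $\theta$, and it tends to $F$ with all
derivatives. At each such state the field is within $O(L^{-2})$ of
$z_0(\cos\theta,\sin\theta)$, and
\begin{equation}
\det\mathcal A=\frac{\det\mathcal A_c}{L^3|z_0|^2}\,[\partial_\theta F+o(1)].
\label{eq:det}
\end{equation}
\end{proposition}

\noindent\emph{Proof.} Use coordinates $(z_c,\zeta_1,\zeta_2)$ in the frame translated
by $\theta$, and choose $\theta$ so that $\zeta_1=0$. The terms
$e_0+\mathcal E_0/L^2$ in (\ref{eq:E}) are translation and reflection invariant. Their
contribution to the $z_s$ components of $\mathcal F$ vanishes at $z_s=0$. Since
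$\det\mathcal A_c\ne0$ and $\kappa\ne0$, the implicit function theorem solves the two
$z_c$ equations and the first $z_s$ equation uniquely, with $z_c=z_0+O(L^{-2})$ and
$\zeta_2=O(L^{-3})$. By (\ref{eq:As}), the two $z_s$ equations are
\[
2\kappa\zeta_2+L^{-3}\partial_{\zeta_1}W=o(L^{-3}),\qquad
K\zeta_2+L^{-3}\partial_{\zeta_2}W=o(L^{-3}).
\]
Eliminating $\zeta_2$ leaves the single condition
$F_L=|z_0|(K\partial_{\zeta_1}W-2\kappa\partial_{\zeta_2}W)+o(1)=0$. By (\ref{eq:h})
the leading term is $F$. The construction commutes with reflection, so $F_L$ is odd.

At a steady state, the $\zeta_1$ column of $\mathcal A$ is, to leading order, the
derivative along the circle divided by $|z_0|$. Only the noninvariant part of $E$
contributes to this derivative. The column is thus $O(L^{-3})$, with $z_s$ entries
$L^{-3}|z_0|^{-1}[\partial_\theta\partial_{\zeta_j}W+o(1)]$. The other columns tend to
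those of $\mathcal A_c\oplus\mathcal A_s$. Expanding the determinant gives
(\ref{eq:det}). \hfill$\square$

\medskip
Parity thus guarantees zeros at $\theta=0$ and $\pi$, but it does not exclude others.
Below, ``steady state'' always means one in this neighbourhood, and $L$ is taken large
after the barrier has been fixed.

\subsection{Stability}

\begin{proposition}\label{pr:stab}
Consider the steady state belonging to a simple zero of $F$, with $L$ large and $\Phi$
held fixed.

(a) If $\partial_\theta F<0$, the linearization of (\ref{eq:z}) and (\ref{eq:psi}) has
an exponentially growing solution, for any $U$.

(b) If $\partial_\theta F>0$ and $U=0$, the state is Lyapunov stable under the full
nonlinear equations, in the energy norm and up to the global phase of $\psi$.
\end{proposition}

\noindent\emph{Proof.} (a) Let $Q$ project onto the complement of $\psi$. The component
$\xi$ of a perturbation in this subspace obeys
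\[
i\dot\xi=\mathcal L\xi+Q\psi P_1,\qquad
\mathcal L\xi=Q\left[(H-\mu)\xi+2g\psi\,\mathrm{Re}(\psi^*\xi)\right],
\]
where $P_1$ is the change of the lattice. The remaining component is the global phase,
which does not act back. Look for a time dependence $e^{\lambda t}$ with real
$\lambda\ge0$. The form $\mathrm{Re}\langle\xi,(\mathcal L-i\lambda)\xi\rangle$ is at
least $\|\xi\|^2$ times the gap of $H$. Hence $\xi$ is a linear function of $P_1$ that
is continuous and bounded in $\lambda$.

Inserting it into (\ref{eq:z}) gives the condition
$\det[\lambda+i\mathcal A(\lambda)]=0$. This is a real $4\times4$ determinant, with
$\mathcal A(\lambda)$ bounded and $\mathcal A(0)=\mathcal A$. Multiplication by $i$ has
determinant one, so the value at $\lambda=0$ is $\det\mathcal A$, which is negative by
(\ref{eq:det}). The determinant tends to $+\infty$ as $\lambda\to\infty$, so it has a
positive root.

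(b) For $U=0$ the lattice depends only on $q=\mathrm{Re}\,z$. Eliminating
$\mathrm{Im}\,z=(\dot q+\kappa q)/\delta$ gives
\[
\ddot q+2\kappa\dot q+(\delta^2+\kappa^2)q=-2\delta\eta\int|\psi|^2u\,dx.
\]
Also $d\mathcal E/dt=2\eta\,\dot q\cdot\int|\psi|^2u\,dx$. Therefore
\begin{equation}
\mathcal H=\mathcal E[\psi]+\frac{|\dot q|^2+(\delta^2+\kappa^2)|q|^2}{2\delta}
\quad\mbox{obeys}\quad\frac{d\mathcal H}{dt}=-\frac{2\kappa}{\delta}|\dot q|^2\le0.
\end{equation}
Let $\Omega(q)=E(P_q,\Phi)+(\delta^2+\kappa^2)|q|^2/2\delta$. Evaluating the block
determinant gives $\det\mathcal A=\delta^2\det\Omega''$. The radial entry of $\Omega''$
tends to $\det\mathcal A_c/\delta>0$, so (\ref{eq:det}) makes $\Omega''$ positive
definite. By (\ref{eq:convex}) and the gap of $H$, the difference
$\mathcal H-\Omega(q)$ controls $|\dot q|^2$ and the squared distance of $\psi$ from
the minimizers at that $q$. The steady state is thus a strict local minimum of the
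nonincreasing functional $\mathcal H$, up to the global phase. \hfill$\square$

\medskip
The case $U=0$ is the limit in which scattering from the pump dominates over
scattering between the two cavity modes. The loss rate remains arbitrary.

\subsection{Gaussian barrier}

Take $V=V_0e^{-x^2/\sigma^2}$, and let $a_0$ and $d_0$ be its lengths
(\ref{eq:lengths}) without a lattice. We treat two limits. The \emph{weak} barrier has
$V_0\to0$ at fixed $\sigma$. The \emph{thin} barrier has $\sigma\to0$ at fixed
$b=V_0\sigma^2$.

The function $\tilde f=f_+/d$ solves the Volterra equation
\[
\tilde f(x)=1+\frac2{f_s}\int_{-\infty}^x[y(x)-y(x')]\,V(x')\rho(x')\tilde f(x')\,dx'.
\]
Its iteration converges, together with its derivatives in the lattice parameters. For a
weak barrier the first iterate gives $1/d=(2/f_s)\int V\rho\,dx+O(V_0^2)$ and
$a=-d+O(1)$. For a thin barrier, rescale $x$ and $x'$ by $\sigma$. The factor
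$[y(x)-y(x')]\rho(x')/f_s$ then reduces to $x-x'$, and the equation becomes the one
without a lattice. Only the conversion factor $dy/dx=f_s/\rho$ at the barrier remains.

For the lattice $P(x-\theta)$, both limits therefore give
\begin{equation}
(a,d)=\frac{f_s}{\bar\rho(\theta)}(a_0,d_0)+o(d_0),\qquad
\bar\rho(\theta)=\frac{\int V(x)\rho(\theta-x)\,dx}{\int V\,dx}.\label{eq:ad}
\end{equation}
Under the deformation in (\ref{eq:F}), $\bar\rho$ changes by $\tau\bar w$, where
$\bar w$ is the same average of $w$. Reflection invariance leaves $\Pi$ and $f_s$
unchanged to first order. Writing $\simeq$ for equality at leading order, we obtain
\begin{eqnarray}
F\simeq\Pi f_s\,(a_0-d_0\cos\Phi)\,\frac{\bar w(\theta)}{\bar\rho(\theta)^2},
\label{eq:Fg}\\
J\simeq J_c(\theta)\sin\Phi,\qquad
J_c(\theta)=\frac{\Pi f_sd_0}{L^3\bar\rho(\theta)}.\label{eq:Jc}
\end{eqnarray}

The sign of the prefactor in (\ref{eq:Fg}) is set by the barrier alone. Without a
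lattice, the odd solution $f_+-f_-$ vanishes at the origin and is convex for $x>0$, so
$a_0+d_0>0$. The even scattering length $a_0-d_0$ increases strictly with $V$, by the
minimum principle (\ref{eq:Q}) below. In units of $\sigma$ it depends only on $b$, and
it tends to $-\infty$ as $b\to0$. It is positive for large $b$, because the Gaussian
lies above a rectangle of half-width $\sigma$ and height $k^2/2=V_0/e$, for which it
equals $\sigma-k^{-1}\coth k\sigma$. So $a_0-d_0$ vanishes at a unique $b=b_c$. For
$b<b_c$ we can define $\Phi_*\in(0,\pi)$ by
\begin{equation}
\cos\Phi_*=a_0/d_0.\label{eq:star}
\end{equation}
The ratio $a_0/d_0$ tends to $-1$ as $b\to0$ and to $1$ as $b\to b_c$. Hence $\Phi_*$
takes every value in $(0,\pi)$.

\begin{theorem}\label{th:gauss}
For a regular supersolid and a Gaussian barrier, the following hold.

(a) Fix $\Phi_0<\pi$. For a sufficiently weak barrier and $|\Phi|\le\Phi_0$, the only
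steady states are types I and II. Type II is unstable. Type I is stable if $U=0$.

(b) For a sufficiently thin barrier with $b<b_c$, the steady states with
$0\le\Phi\le\pi$ are types I and II, one parity-broken branch (type III), and its mirror
image. Type III is parametrized by $0<\theta<\pi$ and obeys
\begin{equation}
\Phi\simeq\Phi_*,\qquad J\simeq J_c(\theta)\sin\Phi_*.\label{eq:III}
\end{equation}
Outside a small interval around $\Phi_*$, type II is unstable for $\Phi<\Phi_*$ and
type I is unstable for $\Phi>\Phi_*$. The other symmetric type is stable if $U=0$.

(c) For a sufficiently thin barrier with $b>b_c$, only types I and II exist. Type I is
unstable. Type II is stable if $U=0$.
\end{theorem}

\noindent\emph{Proof.} Let $V_p$ be the periodized Gaussian. By the Jacobi triple
product it has negative derivative on $(0,\pi)$. Since
\[
\bar w(\theta)\propto\int_0^\pi[V_p(\theta-x)-V_p(\theta+x)]\,w(x)\,dx,
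\]
$\bar w$ inherits the properties (\ref{eq:signs}) of $w$. In the thin limit $\bar w$
tends to $w$. Thus $\bar w/\sin\theta$ is smooth and strictly positive.

The zeros of $F_L$ are $\theta=0$, $\theta=\pi$, and the zeros of the smooth function
$F_L/\sin\theta$. After division by $d_0$, this function is $C^1$-close to a positive
function of $\theta$ times $a_0/d_0-\cos\Phi$. The latter factor is negative in case
(a) and positive in case (c). In case (b) it has one simple zero, at $\Phi_*$, so the
implicit function theorem gives exactly one curve $\Phi(\theta)$. Finally,
$\partial_\theta F$ has the sign of $a_0-d_0\cos\Phi$ at $\theta=0$ and the opposite
sign at $\theta=\pi$. Proposition~\ref{pr:stab} gives the stability statements.
\hfill$\square$

\medskip
Equation~(\ref{eq:Jc}) gives the critical currents $J_{c,\mathrm I}=J_c(\pi)$ and
$J_{c,\mathrm{II}}=J_c(0)$. Near threshold,
$\bar\rho=1+4v_1e^{-\sigma^2/4}\cos\theta+O(v_1^2)$. The supersolid order therefore
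raises $J_{c,\mathrm I}$ and lowers $J_{c,\mathrm{II}}$ by the fraction
$4v_1e^{-\sigma^2/4}\propto\sqrt{\eta-\eta_c}$. This accounts for the enhancement and
suppression reported in Ref.~\cite{qin}. It also shows that, for a weak barrier, the
suppressed current belongs to an unstable state and cannot hold information.

Case (b) refutes the parity rule with a Gaussian barrier and, slightly above threshold,
with the cavity parameters of Ref.~\cite{qin}. Type III occupies the whole range of
currents between $J_{c,\mathrm{II}}\sin\Phi_*$ and $J_{c,\mathrm I}\sin\Phi_*$. Within
this range a change of current displaces the crystal and leaves the phase fixed. The
locked phase (\ref{eq:star}) does not depend on $\eta$, $U$, $\Delta_c$, $\kappa$ or
$G$.

When $\Phi_*<\pi/2$, type I loses stability before it reaches its critical current. For
$U=0$, types I and II are then both stable at the same current, each on the rising part
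of its Josephson relationship, provided that
\begin{equation}
J_{c,\mathrm{II}}\sin\Phi_*<J<
\min\{J_{c,\mathrm{II}},\,J_{c,\mathrm I}\sin\Phi_*\}.
\end{equation}
In this window the bi-Josephson effect involves two stable states.

\subsection{Arbitrarily many Josephson currents}

We now place the thin barrier on a low, wide shoulder,
\begin{eqnarray}
V=\frac b{\sigma^2}e^{-x^2/\sigma^2}+\beta V_1(x),\label{eq:Vn}\\
V_1(x)=\ell-|x|-\frac{1-\cos nx}{n}\quad\mbox{for }|x|\le\ell,\nonumber
\end{eqnarray}
with $V_1=0$ elsewhere. Here $n$ is an integer, $\ell$ is a multiple of $2\pi$, and
$b,\beta>0$. On $(0,\ell)$ we have $V_1'=-1-\sin nx\le0$. The barrier is therefore
continuous, even and strictly decreasing in $|x|$. The shoulder will fix the position
of the crystal, and the core will fix the current.

\begin{theorem}\label{th:multi}
Fix a regular supersolid, $G\ge0$ and $b>0$. The following holds for infinitely many
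$n$, and for every $n\ge2$ if $U=0$. Choose successively $\ell$ large, $\beta$ small,
$\sigma$ small and $L$ large. Then, for every $\Phi$, the barrier (\ref{eq:Vn}) has
exactly $2n$ steady states, with
\begin{equation}
\theta_j\simeq\frac{j\pi}{n},\qquad
J_j\simeq\frac{\Pi f_sd_0}{L^3\rho(j\pi/n)}\sin\Phi,\qquad j=0,\dots,2n-1,
\label{eq:multi}
\end{equation}
where $d_0$ refers to the Gaussian core. They have $n+1$ different critical currents,
and every second state is unstable. If $U=0$, the $n$ states with odd $j$ are stable
and have $\lceil n/2\rceil$ different critical currents.
\end{theorem}

\noindent\emph{Proof.} We first compute $a$ and $d$ by the Born series in $\beta V_1$
around the core. On the support of $V_1$, the core solutions are
$f_\pm=\max(\pm y,0)+O(\sigma)$. The core Green function is proportional to
$f_+(y_<)f_-(y_>)/d$. It is bounded uniformly in $\sigma$, and it is $O(\sigma)$
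between points on opposite sides of the core. The series therefore converges uniformly
for small $\beta$. The first-order change of $a_\pm$ is
$(2\beta/f_s)\int V_1\rho f_\pm^2dx$. Every term in the series for $d$ connects $f_-$
to $f_+$, and so contains a factor $O(\sigma)$. With $\rho$ the density of the actual
lattice,
\begin{equation}
a=\frac\beta{f_s}\int V_1\rho\,y^2dx+O(\beta^2+\sigma),\quad
d=\frac{f_sd_0}{\rho(0)}[1+O(\beta+\sigma)].\label{eq:born}
\end{equation}
Here $d_0=O(\sigma)$, and the estimates hold with derivatives in the lattice
parameters.

Next, write $y=x+\tilde y$ with $\tilde y$ periodic. In the integral, each periodic
factor may be replaced by its mean at a cost $O(\ell^2)$. For the largest term,
$(\ell-|x|)x^2\rho$, this follows from two integrations by parts, because the weight
vanishes at $\pm\ell$. For all other terms one integration by parts suffices. The terms
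with an odd weight have no mean contribution. Thus
\[
\int V_1\rho\,y^2dx=\frac{\ell^4}{6}-\frac{2\ell^3}{3n}
+\frac{2\ell^3}{3n}\langle\rho\cos nx\rangle+O(\ell^2).
\]
The first two terms enter $W$ multiplied by the reflection-invariant factor $\Pi/f_s$,
so they drop out of (\ref{eq:F}). With $w_n=\langle w\sin nx\rangle$ we obtain
\begin{equation}
F=-\frac{2\Pi\beta\ell^3}{3nf_s}\left[w_n\sin n\theta+O(1/\ell)\right]
+O(\beta^2+\sigma).\label{eq:Fn}
\end{equation}
The constant in $O(\beta^2+\sigma)$ may depend on $\ell$, which is why $\ell$ is chosen
first. If $w_n\ne0$, then $F$ has exactly $2n$ zeros. They are simple, they lie near
$j\pi/n$, and their slopes alternate in sign. Propositions~\ref{pr:reduce} and
\ref{pr:stab}, with (\ref{eq:J}) and (\ref{eq:born}), give the states, their currents
and the instabilities. The critical currents for $j=0,\dots,n$ differ because $\rho$ is
strictly decreasing on $(0,\pi)$.

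It remains to show that $w_n\ne0$. For $U=0$, we have
$w=-(\delta+\kappa^2/\delta)\rho'$, so $w_n=(\delta+\kappa^2/\delta)nN_n$. In the
plane-wave basis, $-\frac12\partial_x^2-v_1\cos x$ couples neighbouring momenta by
$-v_1/2<0$. By the Perron--Frobenius theorem, all Fourier coefficients of $\varphi$ are
positive, and hence so is every $N_n$. Thus $w_n>0$, and $\partial_\theta F>0$ for odd
$j$.

For general $U$, suppose that $w$ were a trigonometric polynomial. The density is an
entire periodic function and obeys
\begin{equation}
\rho'''=8(P-e_0)\rho'+4P'\rho.\label{eq:third}
\end{equation}
Varying $P$ along $h$ in this equation shows that $2h\rho'+h'\rho$ is then a
trigonometric polynomial. For large $|\mathrm{Im}\,x|$ the ratio $h'/h$ is bounded, so
Gronwall's inequality shows that $\rho$ grows at most exponentially in
$|\mathrm{Im}\,x|$. Hence $\rho$ is itself a trigonometric polynomial. This is
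impossible, because the highest harmonic on the right of (\ref{eq:third}) could not
cancel. So $w_n\ne0$ for infinitely many $n$. \hfill$\square$

\medskip
For $U=0$ and even $n$, types I and II are both unstable, and all the stable states in
Theorem~\ref{th:multi} break parity. The ratios of the critical currents in
(\ref{eq:multi}) are ratios of crystal densities. They remain distinct as
$\beta,\sigma\to0$ and $L\to\infty$.

\section{Summary}\label{sec:summary}

We have reduced the DC Josephson problem of the ring-cavity supersolid to two lengths,
$a$ and $d$, obtained from a linear equation. The length $d$ gives the critical current,
and the combination $a-d\cos\Phi$ pins the crystal. A weak Gaussian barrier gives the
two types of Ref.~\cite{qin}, with type II unstable. A thin one lets them exchange
stability and joins them by a phase-locked, parity-broken branch. A barrier with a
shoulder supports arbitrarily many Josephson relationships.

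These results hold in mean-field theory, for a regular supersolid and a long ring at
fixed $gL$. We have not quantified how large $L$ must be. The pinning in
(\ref{eq:Fn}) weakens rapidly with $n$, so small $n$ and deep lattices are the natural
experimental targets. Nonlinear stability is proved for $U=0$ at fixed $\Phi$. For
$U\ne0$ we have not excluded oscillatory instabilities of the states with
$\partial_\theta F>0$. The stability of type III depends on corrections to
(\ref{eq:Fg}) and is also left open.

\appendix
\section{Proof of Proposition~\ref{pr:energy}}

Put $\psi=L^{-1/2}\varphi\gamma$ and $s=y/L$, and define $\tilde V$ by
$\tilde V\,dy=V\rho\,dx$. Then $L^2(\mathcal E-e_0)=I[\gamma]$, where
\[
I[\gamma]=\int_{-1/2}^{1/2}\left[\frac{f_s}2|\gamma'|^2+L^2\tilde V(Ls)|\gamma|^2
+\frac G2\omega_4(Ls)|\gamma|^4\right]ds.
\]
The constraints are $\mathcal N[\gamma]\equiv\int\omega_2(Ls)|\gamma|^2ds=1$ and
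$\gamma(1/2)=e^{i\Phi}\gamma(-1/2)$. The weights $\omega_2=\rho^2/f_s$ and
$\omega_4=\rho^3/f_s$ are periodic in $y$, with means $1$ and $\langle\rho^2\rangle$.
Since $|\gamma(s)-\gamma(0)|^2\le|s|\int|\gamma'|^2ds$, the quadratic part of $I$ is
equivalent, uniformly in $L$, to
\[
\|\gamma\|_L^2=\int|\gamma'|^2ds+L|\gamma(0)|^2 .
\]

\emph{Step 1: uniform gap.} A sequence bounded in $\|\cdot\|_L$ has a uniformly
convergent subsequence whose limit vanishes at $s=0$. Along it the weights may be
replaced by their means. Conversely, a function supported away from $s=0$ does not feel
the barrier as $L\to\infty$. It follows that the minimizers of $I$ converge in modulus
to $\gamma_0(|s|)$, and that their chemical potentials converge to the chemical
potential $\nu_0$ of $\gamma_0$.

Let $H_\gamma$ be the mean-field Hamiltonian of any sequence with
$|\gamma|\to\gamma_0(|s|)$ uniformly. By the same two facts and the min--max principle,
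its two lowest eigenvalues converge to those of the Dirichlet operator
$-\frac{f_s}2\partial_s^2+G\langle\rho^2\rangle\gamma_0^2$ on $(0,1)$. The lowest
eigenvalue of that operator is $\nu_0$, and it is simple. Hence, for $\xi$ orthogonal
to the lowest eigenfunction of $H_\gamma$,
\begin{equation}
\langle\xi,(H_\gamma-\nu_0)\xi\rangle\ge c\,\|\xi\|_L^2,\label{eq:gap}
\end{equation}
with $c>0$ independent of $L$. In particular, the minimizer is the nondegenerate lowest
eigenfunction of its own Hamiltonian. The argument also applies along convergent
sequences of $(z,\Phi)$, so it is uniform on compact sets.

\emph{Step 2: value of the minimum.} Set $p_+=\gamma_0'(0)$ and $p_-=e^{-i\Phi}p_+$.
Let $f_\infty=p_\pm|y|$ for $\pm y>0$. The bounded function
$R=p_+f_++p_-f_--f_\infty$ minimizes the convex functional
\[
\mathcal Q[R]=\int\left[\frac{f_s}2|R_y|^2+\tilde V|f_\infty+R|^2\right]dy
-f_s\,\mathrm{Re}\left[(p_++p_-)^*R(0)\right],
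\]
because the Euler--Lagrange equation is (\ref{eq:zero}) for $f_\infty+R$. Integration
by parts with (\ref{eq:lengths}) gives, for arbitrary $p_\pm$,
\begin{equation}
\min\mathcal Q=\frac{f_s}2\left[a_+|p_+|^2+a_-|p_-|^2
-2d\,\mathrm{Re}(p_+^*p_-)\right].\label{eq:Q}
\end{equation}
For our values of $p_\pm$ this equals $W$.

Let $\gamma_b=(p_\pm/p_+)\gamma_0(|s|)$ for $\pm s>0$. Take the trial function
\[
\gamma_t(s)=\gamma_b(s)+L^{-1}R(Ls)\vartheta(s),
\]
where the smooth cutoff $\vartheta$ equals one near $s=0$ and vanishes near
$s=\pm1/2$. Three observations evaluate it.
\begin{itemize}
\item Replacing the weights by their means changes $I$ and $\mathcal N$ by
$O(L^{-2})$. For the terms containing only $\gamma_b$, integrate by parts twice and use
$\gamma_0(0)=0$. For the terms containing $R/L$, once is enough.
\item By the equation for $\gamma_0$, the terms of $I-\nu_0\mathcal N$ that are linear
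in $R$ and do not contain $\tilde V$ reduce to the boundary term
$-L^{-1}f_s\mathrm{Re}[(p_++p_-)^*R(0)]$.
\item We have $\gamma_b=f_\infty/L+O(|y|^3/L^3)$, and $R_y$ decays exponentially. The
barrier term and the kinetic energy of $R$ therefore supply the rest of
$\mathcal Q/L$.
\end{itemize}
Together these give
\[
(I-\nu_0\mathcal N)[\gamma_t]=\mathcal E_0-\nu_0+W/L+O(L^{-2}).
\]
In the first variation at $\gamma_t$, the boundary term cancels against the
Euler--Lagrange equation of $R$. What remains are the averaging, cutoff and Taylor
errors and the bulk terms proportional to $R/L$. Each is $O(1/L)$, so
\begin{equation}
|\langle\xi,(H_{\gamma_t}-\nu_0)\gamma_t\rangle|\le CL^{-1}\|\xi\|_L .\label{eq:res}
\end{equation}
Since $\mathcal N[\gamma_t]=1+O(1/L)$, normalizing $\gamma_t$ preserves both estimates.
Thus $\min I\le I[\gamma_t]=\mathcal E_0+W/L+O(L^{-2})$.

For the lower bound, let $\gamma_\perp$ be the part of $\gamma_t$ orthogonal to the
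lowest eigenfunction of $H_{\gamma_t}$, whose eigenvalue is $\lambda_1$. Taking
$\xi=\gamma_\perp$ in (\ref{eq:gap}) and (\ref{eq:res}) gives
$\|\gamma_\perp\|_L=O(1/L)$. The identity (\ref{eq:convex}) then shows that
\[
I[\gamma_t]-\min I\le\langle\gamma_t,(H_{\gamma_t}-\lambda_1)\gamma_t\rangle
=\langle\gamma_\perp,(H_{\gamma_t}-\lambda_1)\gamma_\perp\rangle=O(L^{-2}).
\]

\emph{Step 3: derivatives.} Write $I$ in the coordinate $x/L$, and remove the twist by
the factor $e^{i\Phi x/L}$. The functional and the constraint are then polynomial in
$\gamma$. Their coefficients depend smoothly on $(z,\Phi)$, with all derivatives
bounded relative to $\|\cdot\|_L$ uniformly in $L$. By Step~1, the Hessian at fixed
norm and global phase is uniformly positive. The implicit function theorem therefore
bounds every derivative of $\min I$ uniformly in $L$.

The remainder $\mathcal R=\min I-\mathcal E_0-W/L$ is thus $O(L^{-2})$, and all its
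derivatives are bounded. The interpolation inequality
$\|\mathcal R\|_{C^k}\le C\|\mathcal R\|_{C^0}^{3/4}\|\mathcal R\|_{C^{4k}}^{1/4}$
gives $\|\mathcal R\|_{C^k}=O(L^{-3/2})$ for every $k$. Dividing by $L^2$ proves
(\ref{eq:E}). \hfill$\square$

\section*{References}
\begin{thebibliography}{99}
\bibitem{josephson} Josephson B D 1962 {\it Phys. Lett.} {\bf 1} 251
\bibitem{golubov} Golubov A A, Kupriyanov M Yu and Il'ichev E 2004
{\it Rev. Mod. Phys.} {\bf 76} 411
\bibitem{levy} Levy S, Lahoud E, Shomroni I and Steinhauer J 2007 {\it Nature}
{\bf 449} 579
\bibitem{kwon} Kwon W J {\it et al} 2020 {\it Science} {\bf 369} 84
\bibitem{hakim} Hakim V 1997 {\it Phys. Rev. E} {\bf 55} 2835
\bibitem{piazza} Piazza F, Collins L A and Smerzi A 2010 {\it Phys. Rev. A} {\bf 81}
033613
\bibitem{boninsegni} Boninsegni M and Prokof'ev N V 2012 {\it Rev. Mod. Phys.}
{\bf 84} 759
\bibitem{kunimi} Kunimi M, Nagai Y and Kato Y 2011 {\it Phys. Rev. B} {\bf 84} 094521
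\bibitem{tengstrand} Nilsson Tengstrand M, St\"urmer P, Ribbing J and Reimann S M 2023
{\it Phys. Rev. A} {\bf 107} 063316
\bibitem{biagioni} Biagioni G {\it et al} 2024 {\it Nature} {\bf 629} 773
\bibitem{mivehvar} Mivehvar F, Ostermann S, Piazza F and Ritsch H 2018
{\it Phys. Rev. Lett.} {\bf 120} 123601
\bibitem{schuster} Schuster S C, Wolf P, Ostermann S, Slama S and Zimmermann C 2020
{\it Phys. Rev. Lett.} {\bf 124} 143602
\bibitem{qin} Qin J, Li S, Tu Y, Gu M, Guan L, Xu W and Zhou L 2025 Bi-Josephson effect
in a driven-dissipative supersolid, arXiv:2501.15497
\bibitem{zazunov} Zazunov A, Schulz A and Egger R 2009 {\it Phys. Rev. Lett.}
{\bf 102} 047002
\bibitem{zapata} Zapata I and Sols F 1996 {\it Phys. Rev. B} {\bf 53} 6693
\bibitem{golubitsky} Golubitsky M and Schaeffer D G 1985 {\it Singularities and Groups
in Bifurcation Theory} vol~I (New York: Springer)
\bibitem{nagy} Nagy D, Szirmai G and Domokos P 2008 {\it Eur. Phys. J. D} {\bf 48} 127
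\bibitem{leggett} Leggett A J 1970 {\it Phys. Rev. Lett.} {\bf 25} 1543
\end{thebibliography}

\end{document}
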